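\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Special Lagrangian cones over long tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Haskins' theorem that $\C^3$ contains
infinitely many non-isometric special Lagrangian cones whose links are
embedded $S^1$-invariant tori. We use the known cones obtained by rotating a
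real quadric cone, with weights $(n,n+1,-2n-1)$. For these weights the angle
of rotation is the argument of a cubic polynomial in $z$ and $\bar z$. This
one function shows that the link is embedded and that its diameter is at
least $n\pi$.
\end{abstract}

\maketitle

\section{Introduction}

On a Calabi--Yau manifold the real part of the suitably normalized holomorphic
volume form is a calibration, and the submanifolds it calibrates are called
special Lagrangian \cite{HL}. Their singularities matter in the
Strominger--Yau--Zaslow picture of mirror symmetry \cite{SYZ}, and the basic
models for isolated singularities are special Lagrangian cones in flat space.
The first nontrivial example in $\C^3$ is the Harvey--Lawson cone over a flat
torus. The main theorem of Haskins' paper \cite[Theorem C]{Has} says that there
are infinitely many cones over tori.

\begin{mtheorem}[Haskins]\label{main}
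There are countably infinitely many pairwise non-isometric special Lagrangian
cones in $\C^3$ whose links are embedded tori, each invariant under a circle
subgroup of $\SU(3)$.
\end{mtheorem}

Haskins reduces the equivariant harmonic map equation to the C.~Neumann system
and solves it in Jacobi elliptic functions. He then finds the period lattices,
proves embeddedness by cases, and separates the tori by their Gauss curvature.
Related tori in $\C P^2$ had been found by Castro and Urbano \cite{CU}, and
Joyce \cite[Theorem 8.5]{J1} obtained such cones by another ODE analysis.
Links of higher genus need much harder methods \cite{HK,HOP}.

The closest earlier work, and the simplest approach we know of, is Joyce's
description of these cones by rotating real quadrics
\cite[Examples 9.4 and 9.5]{J1}; see also \cite{J2}. In
\cite[Example 3.6]{J3} he records that they are embedded cones on tori, with
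two cases according to the parity of the weights. Mironov \cite{M} treats
intersections of quadrics by a direct computation of the Lagrangian angle. He
and Mironov--Panov \cite{MP} study self-intersections by passing to a finite
quotient and examining the points where coordinates vanish. We use the same
cones, and our check of the special Lagrangian condition is the argument of
Joyce and Mironov written as one matrix identity. Neither is new.

To get Theorem~\ref{main} from these examples one must still exclude
self-intersections and tell the cones apart intrinsically. Our contribution is
to do both with one function. For the weights $(n,n+1,-2n-1)$, the angle $s$
through which a point of the link has been rotated is
\[
 s=\arg\bigl(n\,\overline{z_1^2z_3}+(n+1)\,z_2^2z_3\bigr).
\]
This formula inverts the parametrization, so the link is embedded. Moreover
$s$ takes every value and is $1/n$-Lipschitz, so the link has diameter at least
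$n\pi$. We have not found this argument in the literature. It needs no
differential equation, no quotient and no distinction of cases, and no
curvature, area or symmetry group has to be computed.

The same polynomial also handles general weights. For coprime integers
$0<a\le b$ let $\Sigma_{a,b}\subset S^5$ be the surface with weights
$(a,b,-a-b)$ defined in Section~\ref{sec:tori}. Up to congruence these are the
tori with zero angular momentum in \cite[\S5]{Has}, and we recover their
description given there.

\begin{mtheorem}[Haskins]\label{all}
Every $\Sigma_{a,b}$ is an embedded torus. With $\alpha=a/b$, its Gauss
curvature has extreme values
\[
 K_{\min}=1-\frac{2}{\alpha(1+\alpha)},\qquad
 K_{\max}=1-\frac{2\alpha^2}{1+\alpha}.
\]
In particular no two of these tori are isometric.
\end{mtheorem}

We do not treat the other results of \cite{Has}, such as those on tori with
nonzero angular momentum.

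Section~\ref{sec:cones} fixes the definitions, and Section~\ref{sec:tori}
contains the whole proof of Theorem~\ref{main}. Section~\ref{sec:geom}, which
is not needed for that proof, establishes Theorem~\ref{all}.

\section{Special Lagrangian cones in $\C^3$}\label{sec:cones}

\subsection{Special Lagrangian planes}
An oriented $3$-dimensional submanifold of $\C^3$ is \emph{special Lagrangian}
if $\operatorname{Re}(dz_1\wedge dz_2\wedge dz_3)$ restricts to its volume form.
This holds whenever each tangent space has an oriented basis whose vectors are
the columns of a matrix in $\SU(3)$, because such a basis is orthonormal and has
complex determinant $1$.

\subsection{Cones and links}
Let $\Sigma$ be a compact connected surface embedded in the unit sphere
$S^5\subset\C^3$. The cone with \emph{link} $\Sigma$ is
$C(\Sigma)=\{rp: r\ge0,\ p\in\Sigma\}$. If $C(\Sigma)\setminus\{0\}$ is special
Lagrangian, we call the cone special Lagrangian and the link \emph{special
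Legendrian}.

Two cones are \emph{isometric} if, with their vertices removed, they are
isometric Riemannian manifolds. Congruent cones over tori are isometric, since
the vertex is the only singular point. Isometric cones have isometric links.
Indeed, the metric completion of $C(\Sigma)\setminus\{0\}$ adds only the vertex,
and $\Sigma$ is the set of points at distance $1$ from it.

\section{$S^1$-invariant special Legendrian tori}\label{sec:tori}

\subsection{Rotating a spherical ellipse}
Let $0<a\le b$ be coprime integers, and put
\[
 c=a+b,\qquad \Lambda=\diag(a,b,-c).
\]
The matrices $e^{is\Lambda}$, $s\in\R/2\pi\Z$, form a circle subgroup of
$\SU(3)$. The set
\[
 \Gamma=\{x\in\R^3:\ |x|=1,\ \ ax_1^2+bx_2^2=cx_3^2,\ \ x_3>0\}
\]
is the radial projection of an ellipse in the plane $x_3=1$, so it is a smooth
simple closed curve. Parametrize it by arclength as $x(t)$, $t\in\R/\ell\Z$, and
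define a map of the torus $T=\R/2\pi\Z\times\R/\ell\Z$ to $S^5$ by
\[
 u(s,t)=e^{is\Lambda}x(t)
 =\bigl(e^{ias}x_1(t),\ e^{ibs}x_2(t),\ e^{-ics}x_3(t)\bigr).
\]
The set $\Sigma_{a,b}=i\,u(T)$ is invariant under the circle. Write
$h=|\Lambda x|$. Every eigenvalue of $\Lambda$ has modulus at least $a$, so
$h\ge a$.

\begin{lemma}\label{frame}
The map $u$ is an immersion with induced metric $dt^2+h^2ds^2$, and the cone
over $iu$ is special Lagrangian.
\end{lemma}

\begin{proof}
The relations $x\cdot x=1$ and $x\cdot\Lambda x=0$ and their derivatives show
that $x$, $\dot x$ and $\Lambda x$ are mutually orthogonal. After reversing $t$
if necessary, the matrix $R$ with columns $x,\dot x,\Lambda x/h$ lies in
$\SO(3)$. Hence
\[
 \bigl(iu,\ iu_t,\ iu_s/h\bigr)=e^{is\Lambda}\,R\,\diag(i,i,-1)\in\SU(3).
\]
The columns on the left are therefore orthonormal, which gives the metric, and
they span the tangent space of the cone along the ray through $iu$.
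\end{proof}

\subsection{Recovering the angle}
Let $P(z)=a\,\overline{z_1^2z_3}+b\,z_2^2z_3$. Since $c-2a=2b-c=b-a$, the two
terms of $P(u)$ have the same phase, and the equation of $\Gamma$ gives
\begin{equation}\label{cubic}
 P(u)=e^{i(b-a)s}\,x_3\,(ax_1^2+bx_2^2)=c\,x_3^3\,e^{i(b-a)s}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $(a,b)=(n,n+1)$ with $n\ge1$. As $x_3>0$, equation \eqref{cubic} gives
\[
 e^{is}=P(u)/|P(u)|,\qquad x(t)=e^{-is\Lambda}u .
\]
So the immersion $u$ is injective, and hence an embedding of the compact
torus $T$. By Lemma~\ref{frame}, $\Sigma_{n,n+1}$ is an embedded invariant torus
whose cone is special Lagrangian.

Its metric satisfies $dt^2+h^2ds^2\ge n^2ds^2$. Every path from $s=0$ to $s=\pi$
therefore has length at least $n\pi$, and the intrinsic diameter satisfies
\[
 n\pi\le\diam\Sigma_{n,n+1}<\infty .
\]
Thus infinitely many different diameters occur. Choose one $n$ for each of
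them. The chosen links are pairwise non-isometric, and so are their cones.
\end{proof}

\section{Geometry of the tori}\label{sec:geom}

We return to arbitrary coprime $0<a\le b$.

\begin{proof}[Proof of Theorem~\ref{all}]
Suppose that $u(s,t)=u(s',t')$, and let $\zeta=e^{i(s-s')}$. Equation
\eqref{cubic} gives $\zeta^{b-a}=1$, and the third coordinate gives
$\zeta^{b+a}=1$. So $\zeta^{2a}=\zeta^{2b}=1$, and $\zeta=\pm1$ by coprimality.
If $c$ is odd then $\zeta=1$, and $u$ is an embedding. If $c$ is even then $a$
and $b$ are odd, and $e^{i\pi\Lambda}=\diag(-1,-1,1)$. This is an isometric
involution of $\Gamma$ without fixed points, so it acts as $t\mapsto t+\ell/2$.
The fibres of $u$ are then exactly the orbits of the translation by
$(\pi,\ell/2)$, and $u$ induces an embedding of the quotient torus.

By invariance it suffices to compute the curvature of $u$ at $s=0$. Put
$\nu=\Lambda x/h$. The tangent plane has the orthonormal basis
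$e_1=u_s/h=i\nu$, $e_2=u_t=\dot x$, and the normal space in $S^5$ has the
orthonormal basis $\nu$, $i\dot x$, $ix$. The Cayley--Hamilton identity
$\Lambda^3=\frac12\tr(\Lambda^2)\Lambda-abc$ gives
$\nu\cdot\Lambda\nu=-abc/h^2$. Taking the trace of $\Lambda$ in the basis
$x,\dot x,\nu$ then gives $\dot x\cdot\Lambda\dot x=abc/h^2$. Differentiating
$\dot x\cdot\Lambda x=0$ gives $\ddot x\cdot\nu=-abc/h^3$. Since
$u_{ss}=-h\Lambda\nu$, $u_{st}=i\Lambda\dot x$ and $u_{tt}=\ddot x$, the second
fundamental form is
\[
 \II(e_1,e_1)=-\II(e_2,e_2)=\frac{abc}{h^3}\,\nu,\qquad
 \II(e_1,e_2)=\frac{abc}{h^3}\,i\dot x .
\]
By the Gauss equation, $K=1-2(abc)^2/h^6$.

Evaluating the quadratic forms of $(\Lambda-a)(\Lambda+c)$ and
$(\Lambda-b)(\Lambda+c)$ at $x$, we find
\[
 h^2-ac=(b-a)(b+c)\,x_2^2,\qquad h^2-bc=-(b-a)(a+c)\,x_1^2 .
\]
Each of $x_1$ and $x_2$ vanishes somewhere on $\Gamma$, so $h^2$ has minimum
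$ac$ and maximum $bc$. Hence $K_{\min}=1-2b^2/(ac)$ and
$K_{\max}=1-2a^2/(bc)$, which are the stated values. Finally $K_{\max}$ is
strictly decreasing in $\alpha$, and $\alpha$ determines the coprime pair
$(a,b)$.
\end{proof}

The tori used to prove Theorem~\ref{main} also give the almost flat examples of
\cite[\S5]{Has}.

\begin{corollary}
The embedded special Legendrian tori $\Sigma_{n,n+1}$ are not flat, and their
Gauss curvature tends to $0$ uniformly as $n\to\infty$.
\end{corollary}

\begin{proof}
Here $\alpha=n/(n+1)$. We have $K_{\max}>0$ for $\alpha<1$, and both $K_{\min}$
and $K_{\max}$ tend to $0$ as $\alpha\to1$.
\end{proof}

\end{document}
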